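\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of the range description for the planar circular
Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The circular Radon transform assigns to a smooth function with compact
support in the unit disk its integrals along the circles centered on the
unit circle. Ambartsoumian and Kuchment described its range by a support
condition, moment conditions, and vanishing conditions at the zeros of
Bessel functions. A short proof of their theorem is given. A count of zeros
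turns the vanishing conditions into an identity between two integral
transforms of the data. A Wronskian then expresses the square of each
harmonic of the unknown Fourier transform through the data, by a formula
that has no denominator and is the same for all harmonics. The
Paley--Wiener theorem does the rest. The proof also shows that the moment
conditions, and finitely many of the vanishing conditions for each
harmonic, can be omitted.
\end{abstract}

\section{Introduction}

Integrals over circles whose centers run along a fixed curve serve as a
model of the measurements in thermoacoustic and ultrasound imaging (e.g.,
\cite{Kun,Norton,Patch}). The best studied curve is the unit circle $S$,
with the object placed in the open unit disk $D$.

\begin{definition}
The circular Radon transform of $f\in C_0^\infty(D)$ is
$$
R_Sf(p,\rho)=\int_{|x-p|=\rho}f(x)\,dl(x),\qquad p\in S,\quad\rho>0,
$$
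where $dl$ is arc length. It is extended by zero to $\rho\le0$.
\end{definition}

To decide whether given data are consistent, one needs to know the range of
$R_S$. Necessary conditions of moment type were found by Patch
\cite{Patch}, and the complete answer (Theorem \ref{T:main} below) by
Ambartsoumian and Kuchment \cite{AK}. Their proof reconstructs each angular
harmonic of the Fourier transform of $f$ as a quotient with denominator
$J_n$, the Bessel function. The quotient is controlled by a lower bound for
$J_n$ in the complex plane. That bound is not uniform in $n$, so summing the
harmonics takes a separate closed range argument, based on Fourier integral
operators and an injectivity theorem.

Later proofs go through partial differential equations. Finch and Rakesh
\cite{FR} treated odd dimensions, and Agranovsky, Kuchment and Quinto
\cite{AKQ} all dimensions. Agranovsky, Finch and Kuchment \cite{AFK} showed
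that the moment conditions are redundant. The most direct proof of this kind
known to us is that of Agranovsky and Nguyen \cite{AN} (see also
\cite{Nguyen}). It starts from the solution, obtained in \cite{AKQ}, of a
singular backward boundary value problem for the Darboux equation. It then
uses domains of dependence, the nondegeneracy of a family of linear systems
for boundary derivatives, and unique continuation. Range descriptions of
other forms have been given by Kuchment and Kunyansky \cite{KK} and by
Agrawal, Ambartsoumian, Krishnan and Singhal \cite{AAKS1,AAKS2}. The last
two papers prove sufficiency by reduction to \cite{AKQ,AFK}.

The proof below uses textbook formulas for Bessel functions, Jensen's
formula, and the Paley--Wiener theorem. Its main point is that the
\emph{square} of the troublesome quotient can be computed without dividing.
One estimate then gives the support of $f$, its smoothness, and the
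convergence of the sum of the harmonics. There is no need for a lower bound
on $J_n$ at infinity, a closed range theorem, or a boundary value problem.

Section \ref{S:toy} shows the idea in a trigonometric model, on which
nothing later depends. The theorem is stated in Section \ref{S:statement}
and proved in Section \ref{S:proof}. The sources of the ideas used are
listed in Section \ref{S:remarks}.

\section{The case of trigonometric kernels}\label{S:toy}

Let $h$ be smooth and supported in $[1-b,1+b]$, where $0<b<1$. Put
$$
u(z)=\int h(\rho)\sin z\rho\,d\rho,\qquad v(z)=\int h(\rho)e^{iz\rho}\,d\rho,
$$
and suppose that $u$ vanishes at the zeros of $\sin z$. We want to estimate
$F=u/\sin z$. The cross product
$$
u(z)e^{iz}-v(z)\sin z=\int h(\rho)\sin\bigl(z(\rho-1)\bigr)\,d\rho
$$
has exponential type at most $b$ and vanishes on $\pi\ZZ$. These are too
many zeros for such a function, so it vanishes identically. Thus
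$u=F\sin z$ and $v=Fe^{iz}$. Taking the Wronskian, we find
$$
F^2=u'v-uv'.
$$
In the upper half-plane $u$ grows at most like $e^{(1+b)\im z}$, while $v$
decays like $e^{-(1-b)\im z}$. Hence $|F|\le Ce^{b\im z}$ there.

In this model one could simply write $F=ve^{-iz}$. The formula for $F^2$
becomes useful when $\sin z$ and $e^{iz}$ are replaced by the Bessel and
Hankel functions of order $n$. These depend on $n$ in a complicated way, but
their Wronskian does not depend on $n$ at all.

\section{Bessel transforms of the data. Formulation of the main
result}\label{S:statement}

Throughout, $n\in\ZZ$ and $m=|n|$. We write $H_m=J_m+iY_m$ for the Hankel
function of the first kind. Both $H_m$ and $\log z$ are taken in the cut
plane $\Omega=\{z\ne0:\,-\pi/2<\arg z<3\pi/2\}$. We need the following
standard facts; the numbers refer to formulas in \cite{NIST}.

\begin{enumerate}
\item[(B1)] The function $z^{-m}J_m(z)$ is even, entire and nonzero at $0$.
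Also, $J_{-m}=(-1)^mJ_m$ and
$$
\frac1{2\pi}\int_0^{2\pi}e^{iz\cos\theta}e^{-in\theta}\,d\theta=i^mJ_m(z)
$$
(10.2.2, 10.4.1, 10.9.2). In particular, $|J_m(z)|\le e^{|\im z|}$.

\item[(B2)] The function $z^m\bigl(H_m(z)-\frac{2i}{\pi}J_m(z)\log z\bigr)$
is even and entire. For $m\ge1$ it is nonzero at $0$ (10.8.1).

\item[(B3)] $|H_m(z)|\le C_{m,\delta}\,e^{-\im z}$ for $\im z\ge0$ and
$|z|\ge\delta>0$ (10.2.5).

\item[(B4)] $J_mH_m'-J_m'H_m=2i/(\pi z)$ and $H_0'=-H_1$ (10.5.3, 10.6.3).

\item[(B5)] The $k$-th positive zero $j_{m,k}$ of $J_m$ satisfies
$j_{m,k}/k\to\pi$ as $k\to\infty$ (10.21.19).
\end{enumerate}

Let $p=(\cos\psi,\sin\psi)$. For $g\in C_0^\infty(S\times(0,2))$ set
$$
g_n(\rho)=\frac1{2\pi}\int_0^{2\pi}g(p,\rho)e^{-in\psi}\,d\psi,\qquad
u_n(z)=\int_0^\infty J_0(z\rho)g_n(\rho)\,d\rho .
$$
The function $u_n$ is even and entire. By (B1),
\begin{equation}\label{E:radial}
u_n(z)=\frac1{2\pi}\int_{\RR^2}e^{izx_1}\,\frac{g_n(|x|)}{|x|}\,dx .
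\end{equation}
So $u_n$ is the Fourier transform of a radial function, and its values on
$(0,\infty)$ determine $g_n$.

Suppose that $g=R_Sf$. Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
$\omega=(\cos\theta,\sin\theta)$. By (B1), $J_0(z|x-p|)$ is the mean of
$e^{iz(p-x)\cdot\omega}$ over $\theta$. Therefore
$$
\int_0^\infty J_0(z\rho)g(p,\rho)\,d\rho=\int_{\RR^2}J_0(z|x-p|)f(x)\,dx
=\frac1{2\pi}\int_0^{2\pi}e^{iz\cos(\psi-\theta)}\hat f(z\omega)\,d\theta .
$$
The last expression is a convolution on the circle. Taking its Fourier
coefficients gives Norton's relation \cite{Norton}
\begin{equation}\label{E:Norton}
u_n(z)=i^mJ_m(z)\cdot\frac1{2\pi}\int_0^{2\pi}\hat f(z\omega)e^{-in\theta}
\,d\theta,\qquad z\in\CC .
\end{equation}

The first assertion of the following theorem is the main result of
\cite{AK}.

\begin{theorem}\label{T:main}
A function $g$ on $S\times\RR$ equals $R_Sf$ for some $f\in C_0^\infty(D)$
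if and only if it has these three properties:
\begin{enumerate}
\item $g\in C_0^\infty(S\times(0,2))$.
\item $\int_0^\infty\rho^{2k}g_n(\rho)\,d\rho=0$ for all integers $n,k$ with
$0\le k<|n|$. (That is, $\int_0^\infty\rho^{2k}g(p,\rho)\,d\rho$ agrees on
$S$ with a polynomial in $p$ of degree at most $k$.)
\item $u_n(\sigma)=0$ whenever $n\in\ZZ$, $\sigma\ne0$ and $J_n(\sigma)=0$.
\end{enumerate}
Moreover, it is already sufficient that $g$ satisfy condition 1 and
\begin{enumerate}
\item[$3'$.] For each $n$, one has $u_n(j_{|n|,k})=0$ for all but finitely
many $k$.
\end{enumerate}
\end{theorem}

\section{Proof of the main result}\label{S:proof}

We begin with necessity. Let $f$ be supported in $|x|\le b<1$. Then $g=R_Sf$
is smooth and supported in $S\times[1-b,1+b]$, which gives condition 1.
Condition 2 holds because, as in \cite{Patch},
$$
\int_0^\infty\rho^{2k}g(p,\rho)\,d\rho
=\int_{\RR^2}(|x|^2-2x\cdot p+1)^kf(x)\,dx
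$$
is a trigonometric polynomial in $\psi$ of degree at most $k$. Condition 3
follows from (\ref{E:Norton}).

For sufficiency, assume conditions 1 and $3'$. Choose $b\in(0,1)$ such that
$g$ is supported in $S\times[1-b,1+b]$, and introduce a second transform of
the data,
$$
v_n(z)=\int_0^\infty H_0(z\rho)g_n(\rho)\,d\rho,\qquad z\in\Omega .
$$
For $\im z\ge0$, $|z|\ge1$ and every $N$ we have
\begin{align}
|u_n(z)|+|u_n'(z)|&\le C_N(1+|n|)^{-N}|z|^{-N}e^{(1+b)\im z},\label{E:u}\\
|v_n(z)|+|v_n'(z)|&\le C\,e^{-(1-b)\im z},\label{E:v}
\end{align}
with constants independent of $n$. Indeed, since $g$ is smooth, each
derivative of $g_n(|x|)/|x|$ is uniformly $O((1+|n|)^{-N})$. So (\ref{E:u})
follows by integrating by parts in $x_1$ in (\ref{E:radial}) and in its
$z$-derivative. Estimate (\ref{E:v}) follows from (B3) for $H_0$ and
$H_0'=-H_1$, since $\rho\ge1-b$ on the support of $g_n$.

\begin{lemma}\label{L:cross}
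For every $n$, one has $u_nH_m=v_nJ_m$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $n$ and put $w=z^m(u_nH_m-v_nJ_m)$. By (B2) for $H_0$, the function
$v_n-\frac{2i}{\pi}u_n\log z$ is even and entire. Hence so is
$$
w=u_n\cdot z^m\Bigl(H_m-\frac{2i}{\pi}J_m\log z\Bigr)
-z^mJ_m\cdot\Bigl(v_n-\frac{2i}{\pi}u_n\log z\Bigr).
$$
By (\ref{E:u}), (\ref{E:v}), (B1) and (B3), both $u_nH_m$ and $v_nJ_m$ are
$O(e^{b\im z})$ for $\im z\ge0$, $|z|\ge1$. Since $w$ is even,
$$
|w(z)|\le C_n|z|^me^{b|\im z|},\qquad|z|\ge1 .
$$
Suppose that $w\not\equiv0$, and let $\nu(t)$ count its zeros in
$0<|z|\le t$. By condition $3'$, $w$ vanishes at $\pm j_{m,k}$ for all large
$k$. So (B5) gives $\nu(t)\ge(2/\pi+o(1))t$. By Jensen's formula, as
$R\to\infty$,
\begin{align*}
\Bigl(\frac2\pi+o(1)\Bigr)R\le\int_0^R\frac{\nu(t)}t\,dt
&=\frac1{2\pi}\int_0^{2\pi}\log|w(Re^{i\theta})|\,d\theta+O(\log R)\\
&\le\frac{2b}{\pi}R+O(\log R).
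\end{align*}
This contradicts $b<1$.
\end{proof}

Relation (\ref{E:Norton}) tells us that the harmonics of $\hat f$ should be
built from the quotients $F_n=u_n/J_m$. So far these are only meromorphic.

\begin{lemma}\label{L:square}
One has $F_n(z)=z^m\Phi_n(z^2)$ with $\Phi_n$ entire. For every $N$,
\begin{equation}\label{E:F}
|F_n(z)|\le C_N(1+|n|)^{-N}(1+|z|)^{-N}e^{b|\im z|},\qquad z\in\CC,
\end{equation}
where $C_N$ does not depend on $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:cross}, $u_n=F_nJ_m$ and $v_n=F_nH_m$ in $\Omega$. Hence
$u_nv_n'-u_n'v_n=F_n^2\,(J_mH_m'-J_m'H_m)$, and (B4) gives
\begin{equation}\label{E:square}
F_n^2=\frac{\pi z}{2i}\,(u_nv_n'-u_n'v_n).
\end{equation}
In particular, $F_n$ has no poles in $\Omega$. So the even meromorphic
function $z^{-m}F_n$ can have a pole only at $0$. For $m=0$ there is none,
as $J_0(0)\ne0$. For $m\ge1$, (B2) shows that
$z^{-m}F_n=v_n/(z^mH_m)=O(|\log z|)$ as $z\to0^+$, which also excludes a
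pole. Thus $z^{-m}F_n$ is an entire function of $z^2$.

Inserting (\ref{E:u}) and (\ref{E:v}) into (\ref{E:square}), we get, for
every $N$,
$$
|F_n(z)|^2\le C_N(1+|n|)^{-N}|z|^{1-N}e^{2b\im z},\qquad
\im z\ge0,\quad|z|\ge1 .
$$
This proves (\ref{E:F}) for such $z$. Parity extends it to all $|z|\ge1$,
and the maximum principle to $|z|\le1$.
\end{proof}

We can now write down $f$. Define entire functions on $\CC^2$ by
$$
P_n(\xi)=(-i)^m\bigl(\xi_1+i(\sgn n)\xi_2\bigr)^m\,\Phi_n(\xi_1^2+\xi_2^2),
$$
so that $P_n(\sigma\omega)=(-i)^mF_n(\sigma)e^{in\theta}$ for $\sigma\ge0$.
If $z^2=\xi_1^2+\xi_2^2$, then
$$
2(\im z)^2=|z^2|-\re(z^2)\le|\xi|^2-\bigl(|\re\xi|^2-|\im\xi|^2\bigr)
=2|\im\xi|^2 .
$$
Lemma \ref{L:square} gives $|\Phi_n(z^2)|\le C_ne^{b|\im z|}$, and therefore
$$
|P_n(\xi)|\le C_n(1+|\xi|)^me^{b|\im\xi|},\qquad\xi\in\CC^2 .
$$
The Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor} states that an
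entire function with such a bound is the Fourier transform of a distribution
supported in $|x|\le b$.

By (\ref{E:F}), the series $\sum_nP_n$ converges uniformly on $\RR^2$, and
$\sum_n|P_n(\xi)|\le C_N(1+|\xi|)^{-N}$ there for every $N$. Hence
$$
f(x)=\frac1{4\pi^2}\sum_{n\in\ZZ}\int_{\RR^2}e^{ix\cdot\xi}P_n(\xi)\,d\xi
$$
converges uniformly with all derivatives. Each term vanishes for $|x|>b$, so
$f\in C_0^\infty(D)$. For $\sigma>0$, the $n$-th Fourier coefficient of
$\hat f(\sigma\omega)$ is $(-i)^mF_n(\sigma)$. Applying (\ref{E:Norton}) to
this $f$, we obtain
$$
\int_0^\infty J_0(\sigma\rho)(R_Sf)_n(\rho)\,d\rho
=J_m(\sigma)F_n(\sigma)=u_n(\sigma),\qquad\sigma>0 .
$$
Since $u_n$ determines $g_n$, it follows that $(R_Sf)_n=g_n$ for all $n$.
Thus $R_Sf=g$, and the theorem is proved.\qed

\section{Remarks and acknowledgments}\label{S:remarks}

\begin{itemize}
\item The proof preserves the size of the support: data supported in
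$S\times[1-b,1+b]$ come from a function supported in $|x|\le b$.

\item Condition 2 was not used for sufficiency. This recovers, for
$C_0^\infty(D)$, the redundancy of the moment conditions discovered in
\cite{AFK}. We have not seen the sufficiency of the weaker condition $3'$
stated before.

\item The count of zeros needs $b<1$, which is exactly what condition 1
provides. The papers \cite{AKQ,AFK,AN} also cover higher dimensions and
functions whose support reaches the boundary. Those extensions of the
theorem of \cite{AK} are not reproved here.

\item The plan of constructing $\hat f$ from the quotients $u_n/J_m$ and
applying a Paley--Wiener argument is that of \cite{AK}, and rests on
Norton's work \cite{Norton}. For data already known to be in the range, the
relation $v_n=F_nH_m$ is a known inversion formula. See
\cite[Section 2.1]{Kun}, where it is credited to Ambartsoumian and Kuchment,
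and also \cite{KK}.

\item The closest relatives of Lemma \ref{L:cross} are the cross product
identities of \cite{AAKS1,AAKS2}. There they are derived from symmetry
relations for the data and used to verify the vanishing conditions. Here the
implication runs the other way, from the vanishing conditions to the
identity. Proving that an entire function vanishes by comparing its type
with the density of its zeros is a classical device. What we believe to be
new is its use in Lemma \ref{L:cross}, and the use of formula
(\ref{E:square}) to estimate all harmonics at once.

\item A paper entitled \emph{A unified range characterization for the
spherical mean transform} is cited in \cite{BZ}. We have not seen its text,
and the comparisons made above do not extend to it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFK} M.~Agranovsky, D.~Finch and P.~Kuchment, Range conditions for
a spherical mean transform, Inverse Probl. Imaging 3 (2009), 373--382;
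arXiv:0902.4272.

\bibitem{AKQ} M.~Agranovsky, P.~Kuchment and E.~T.~Quinto, Range
descriptions for the spherical mean Radon transform, J. Funct. Anal. 248
(2007), 344--386; arXiv:math/0606314.

\bibitem{AN} M.~Agranovsky and L.~V.~Nguyen, Range conditions for a
spherical mean transform and global extendibility of solutions of the
Darboux equation, J. Anal. Math. 112 (2010), 351--367; arXiv:0904.4225.

\bibitem{AAKS1} D.~Agrawal, G.~Ambartsoumian, V.~P.~Krishnan and N.~Singhal,
A simple range characterization for spherical mean transform in odd
dimensions and its applications, arXiv:2310.20702.

\bibitem{AAKS2} D.~Agrawal, G.~Ambartsoumian, V.~P.~Krishnan and N.~Singhal,
A simple range characterization for spherical mean transform in even
dimensions, arXiv:2504.21824.

\bibitem{AK} G.~Ambartsoumian and P.~Kuchment, A range description for the
planar circular Radon transform, SIAM J. Math. Anal. 38 (2006), 681--692;
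arXiv:math/0508082.

\bibitem{BZ} R.~Bhardwaj and I.~Zamindar, Circular vector tomography with
partial radial data, arXiv:2611.23199.

\bibitem{FR} D.~Finch and Rakesh, The range of the spherical mean value
operator for functions supported in a ball, Inverse Problems 22 (2006),
923--938.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, Berlin, 1983.

\bibitem{KK} P.~Kuchment and L.~Kunyansky, Half-time range description for
the free space wave operator and the spherical means transform,
arXiv:2410.14999.

\bibitem{Kun} L.~Kunyansky, Fast reconstruction algorithms for the
thermoacoustic tomography in certain domains with cylindrical or spherical
symmetries, arXiv:1102.1413.

\bibitem{Nguyen} L.~V.~Nguyen, Range description for a spherical mean
transform on spaces of constant curvatures, arXiv:1107.1746.

\bibitem{Norton} S.~J.~Norton, Reconstruction of a two-dimensional
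reflecting medium over a circular domain: exact solution, J. Acoust. Soc.
Amer. 67 (1980), 1266--1273.

\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark
(eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University
Press, 2010.

\bibitem{Patch} S.~K.~Patch, Thermoacoustic tomography: consistency
conditions and the partial scan problem, Phys. Med. Biol. 49 (2004),
2305--2315.

\end{thebibliography}
\end{document}
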